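\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{introth}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newcommand\Sub{\mathrm{Sub}}
\newcommand\GL{\mathrm{GL}}
\newcommand\BS{\mathrm{BS}}
\newcommand\src{\mathbf{s}}
\newcommand\trg{\mathbf{t}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\F{\mathbb{F}}
\newcommand\T{\mathcal{T}}
\newcommand\K{\mathcal{K}}
\newcommand\U{\mathcal{U}}
\newcommand\HH{\mathcal{H}}
\title{Phenotypes and high topological transitivity for higher rank generalized Baumslag-Solitar groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

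\begin{document}
\maketitle

\begin{abstract}
Bontemps split the perfect kernel of the space of subgroups of a non-amenable generalized Baumslag-Solitar group of rank $d$ into countably many invariant pieces with dense orbits. She left open whether these pieces can be described explicitly, and whether conjugation is highly topologically transitive on them. We settle both questions. We describe the pieces by an explicit phenotype, which is a closed subgroup of $\widehat{\Z}^d$. The action on a piece is highly topologically transitive exactly when its phenotype is invariant under the modular homomorphism, and this holds for all pieces exactly when that homomorphism has scalar image. We also determine when the perfect kernel consists of all infinite index subgroups, and we compute it in the amenable case.
\end{abstract}

{\small\noindent\textbf{Keywords:} generalized Baumslag-Solitar groups; space of subgroups; perfect kernel; phenotype; high topological transitivity.

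\smallskip
\noindent\textbf{MSC-classification:} 37B; 20E06; 20E08.}

\section{Introduction}

A generalized Baumslag-Solitar (GBS) group of rank $d$ is the fundamental group $G$ of a finite graph of groups $\HH$ whose vertex and edge groups are copies of $\Z^d$. Its Bass-Serre tree $\T$ is locally finite, so $G$ commensurates the stabilizer $G_v=\Z^d$ of a vertex $v$. Conjugation therefore defines a representation $\Delta:G\to\GL_d(\Q)$, the \textbf{modular homomorphism} (see \cite{button}). We always take $\HH$ reduced. We say that $\HH$ is of \textbf{semidirect type} if all its edge inclusions are onto, in which case $G=\Z^d\rtimes\F_r$.

The subgroups of $G$ form a compact space $\Sub(G)\subseteq\{0,1\}^G$ on which $G$ acts by conjugation. Its largest closed subset without isolated points is the \textbf{perfect kernel} $\K(G)$, which lies in the set $\Sub_{[\infty]}(G)$ of infinite index subgroups. An action on a space $X$ is \textbf{topologically transitive} if every non-empty open set has a translate meeting any other given one. It is \textbf{highly topologically transitive} if the diagonal action on $X^k$ is topologically transitive for all $k\geq1$.

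Azuelos and Gaboriau \cite{AG}, and Hull, Minasyan and Osin \cite{HMO}, established high topological transitivity on large sets of subgroups under acylindricity assumptions, which GBS groups do not satisfy. For non-amenable Baumslag-Solitar groups, Carderi, Gaboriau, Le Ma\^itre and Stalder \cite{solitar1} found an arithmetic invariant, the phenotype, whose level sets in $\K(G)$ are topologically transitive. These sets are highly topologically transitive by \cite{solitar2}, although the stronger property of topological $\mu$-mixing can fail \cite{mixing}. Bontemps \cite{rank1} extended the phenotype and high topological transitivity to all non-amenable GBS groups of rank $1$.

For a non-amenable GBS group of any rank, she proved in \cite[Theorem 1]{Bon} that
\begin{equation}\label{kernel}
\K(G)=\{H\leq G\mid H\backslash\T\text{ is infinite}\}.
\end{equation}
She also built a countable partition of $\K(G)$ into invariant sets with dense orbits \cite[Theorem 3]{Bon}. We call these sets the \textbf{pieces}, and recall them in Section~\ref{pieces}. Outside the semidirect type, they are defined through an abstract equivalence relation. Two questions are left open in \cite{Bon}: can the partition be made explicit, and is the action on each piece highly topologically transitive? Our main results, Theorems~\ref{thmB} and~\ref{thmC}, answer them.

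We begin with the perfect kernel itself. By \cite[Theorem 2]{Bon}, it equals $\Sub_{[\infty]}(G)$ if $|\det\Delta|$ is non-trivial and all finite index subgroups of $\Delta(G)$ are irreducible over $\Q$. The exact condition is the following (\textit{cf.} Proposition~\ref{cocompact}).

\begin{introth}\label{thmA}
Let $G$ be a non-amenable GBS group of rank $d$. Then $\K(G)\neq\Sub_{[\infty]}(G)$ if and only if there is a subspace $W\subsetneq\Q^d$ with finite $\Delta(G)$-orbit whose stabilizer acts on $\Q^d/W$ with determinant $\pm1$.
\end{introth}

The amenable case, which is not treated in \cite{Bon}, is Proposition~\ref{amenable}. As suggested there, it follows from the work of Cornulier, Guyot and Pitsch \cite{CGP}.

To describe the pieces, extend the action of $G_v$ on $\T$ to the profinite completion $\widehat{\Z}^d=\prod_p\Z_p^d$, and let $N\leq\widehat{\Z}^d$ be the kernel of this action. We will see that $N=\prod_pN_p$, where $N_p$ is the largest $\Delta(G)$-invariant submodule of a $p$-adic lattice read off from $\HH$. We define the \textbf{phenotype} of $H\leq G$ as
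\[\Phi(H)=\overline{H\cap G_v}\cap N.\]

\begin{introth}\label{thmB}
Let $G$ be a non-amenable GBS group of rank $d$.
\begin{enumerate}
\item One has $\Phi(gHg^{-1})=\Delta(g)\Phi(H)$ for all $g\in G$ and $H\leq G$.
\item The values of $\Phi$ on $\K(G)$ are the open subgroups of the groups $N\cap\overline{W\cap\Z^d}$, where $W$ ranges over the subspaces of $\Q^d$.
\item If $\HH$ is not of semidirect type, then $H,H'\in\K(G)$ lie in the same piece if and only if $\Phi(H)$ and $\Phi(H')$ lie in the same $\Delta(G)$-orbit.
\end{enumerate}
\end{introth}

Unlike in rank $1$, the modular homomorphism may move a phenotype. This is an obstruction to high topological transitivity, and it is the only one. Write $\K_\phi=\K(G)\cap\Phi^{-1}(\phi)$.

\begin{introth}\label{thmC}
Let $G$ be a non-amenable GBS group of rank $d$. For every piece $\mathcal P$, the following are equivalent:
\begin{enumerate}
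\item[(i)] the action on $\mathcal P$ is highly topologically transitive;
\item[(ii)] the diagonal action on $\mathcal P\times\mathcal P$ is topologically transitive;
\item[(iii)] the phenotype of some (equivalently, every) element of $\mathcal P$ is $\Delta(G)$-invariant.
\end{enumerate}
Moreover, if $\HH$ is not of semidirect type, there is a single sequence $(g_n)$ of elliptic elements with the following property. For every phenotype $\phi$ and all non-empty open subsets $\U,\U'$ of $\K_\phi$, one has $\U\cap g_n\U'g_n^{-1}\neq\emptyset$ for all large $n$.
\end{introth}

Condition (iii) is decidable (Proposition~\ref{decide}). It always holds for infinitely many pieces, and it holds for all of them if and only if $\Delta(G)$ consists of scalar matrices (Corollary~\ref{scalar}). In particular, we recover the rank $1$ result.

Our proofs take place in the tree and do not use the preactions of \cite{solitar1,Bon}. As in \cite{AG,HMO}, we join neighborhoods of $H$ and $H'$ by a subgroup $\langle H,gH'g^{-1}\rangle$. The difficulty is that stabilizers of long segments remain infinite. Two observations overcome it. First, $\Phi(H)=\Phi(H')$ means exactly that $H$ and $H'$ agree on the pointwise stabilizer of some finite subtree. Second, for finitely generated elements of $\K(G)$, this forces them to agree on the whole stabilizer of a well chosen distant vertex. That stabilizer is abelian, and we choose $g$ inside it.

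Section~\ref{prelim} fixes the notation and Section~\ref{tools} contains three lemmas on trees. We study the phenotype in Section~\ref{phenotype}, the perfect kernel in Section~\ref{perfect}, and the dynamics in Section~\ref{dynamics}.

\section{Preliminaries and notations}\label{prelim}

For a finitely generated subgroup $B\leq\Q^d$ and a prime $p$, let $B_p=\Z_pB\leq\Q_p^d$. This is a free $\Z_p$-module of the same rank as $B$. The compact group $\widehat B=\prod_pB_p$ is the closure of the diagonal copy of $B$ in $\prod_p\Q_p^d$. We use the standard identities
\begin{equation}\label{hat}
\widehat{B\cap B'}=\widehat B\cap\widehat{B'},\qquad\widehat B\cap\Q^d=B,\qquad\widehat B/m\widehat B=B/mB\quad(m\geq1).
\end{equation}
If $B'$ has finite index in $B$, then $\widehat{B'}$ is open in $\widehat B$.

\subsection{Trees}

We follow \cite{serre}, and all actions are without inversion. An edge $e$ has a source $\src(e)$, a target $\trg(e)$ and an opposite $\overline e$. The \textbf{half-tree} $\T_e$ is the set of vertices closer to $\trg(e)$ than to $\src(e)$. Its complement is $\T_{\overline e}$. If $\Gamma$ acts on $\T$ and $s$ is a vertex, an edge or a subtree, then $\Gamma_s$ denotes the pointwise stabilizer of $s$.

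An action is \textbf{minimal} if it preserves no proper subtree. It is of \textbf{general type} if there are two hyperbolic elements whose axes have no common end. When both properties hold, every edge lies on an axis, and there are infinitely many axes no two of which share an end.

\subsection{Space of subgroups}

The sets $\{H'\mid H'\cap Q=H\cap Q\}$, for $Q$ finite, form a basis of neighborhoods of a subgroup $H$. A subgroup lies in the perfect kernel if and only if it has no countable neighborhood. Subsets of $\Sub(G)$ carry the induced topology.

Let $\Gamma$ be a countable free group. Then $\K(\Gamma)$ is empty if $\Gamma$ is abelian. It equals $\Sub_{[\infty]}(\Gamma)$ if $\Gamma$ has finite rank at least $2$, and $\Sub(\Gamma)$ if $\Gamma$ has infinite rank (\cite[Proposition 2.1]{totipotent}, \cite[Corollary 5.17]{AG}).

\subsection{Generalized Baumslag-Solitar groups}

We keep the notation $G,\HH,\T,v,\Delta$ of the introduction. That $\HH$ is \textbf{reduced} means that every edge with a surjective inclusion is a loop. The group $G$ is amenable if $\HH$ is a vertex, a loop with a surjective inclusion, or a segment whose two inclusions have index $2$. In all other cases the action on $\T$ is of general type \cite[Section 3.2]{Bon}. It is then minimal, since it is cocompact and $\T$ has no leaf. \emph{Except in Section~\ref{amen}, we assume that $G$ is non-amenable.}

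The groups $G_F$, for $F$ a finite subtree, are pairwise commensurable. Hence every elliptic element $h$ has a power $h^n$, with $n\geq1$, in $G_v=\Z^d$. The vector
\[\lambda(h)=\tfrac1n\,h^n\in\Q^d\]
does not depend on $n$. Let $E$ be the normal subgroup of $G$ generated by the elliptic elements.

\begin{lemma}\label{lambda}
\begin{enumerate}
\item If $s$ is a vertex, an edge or a finite subtree, then $\lambda$ maps $G_s$ isomorphically onto a subgroup $L_s\cong\Z^d$ of $\Q^d$.
\item One has $\lambda(ghg^{-1})=\Delta(g)\lambda(h)$, hence $L_{gs}=\Delta(g)L_s$. If $a\in E$, then $\Delta(a)=1$ and $L_{as}=L_s$.
\item Let $F$ be a finite subtree. If $h$ fixes a vertex of $F$ and $\lambda(h)\in L_e$ for every edge $e$ of $F$, then $h\in G_F$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first item holds because $G_s\cong\Z^d$ and one exponent $n$ works for all its elements. By definition, $\Delta(g)$ is the linear map which agrees with conjugation by $g$ on a finite index subgroup of $G_v$. An elliptic element centralizes such a subgroup. This gives the second item.

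Suppose that $h$ fixes $\src(e)$ and that $\lambda(h)\in L_e$. Since $\lambda$ is injective on $G_{\src(e)}$, we get $h\in G_e$. The third item follows by induction along $F$.
\end{proof}

In particular, $L_F=\bigcap_{e\subseteq F}L_e$ as soon as $F$ has an edge.

\subsection{The pieces of the perfect kernel}\label{pieces}

Suppose that $\HH$ is not of semidirect type. In \cite[Sections 4 and 6.1]{Bon}, two elements $H,H'$ of $\K(G)$ are put in the same piece when $H\cap G_v$ and $H'\cap G_v$ are the labels of two vertices of type $v$ in some connected $\HH$-graph. We only need two properties of $\HH$-graphs, both from \cite[Section 3]{Bon}.
\begin{itemize}
\item An $\HH$-graph maps to $\HH$, and each of its vertices is labeled by a subgroup of the corresponding vertex group. The labels at the two ends of an edge have the same preimage in the edge group. This is the \emph{Transfer Equation}.
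\item For $H\leq G$, the quotient $H\backslash\T$ is a connected $\HH$-graph. Its vertices of type $v$ are labeled by the groups $gHg^{-1}\cap G_v$, for $g\in G$.
\end{itemize}

Suppose now that $\HH$ is of semidirect type, and let $\pi:G\to\F_r$ be the projection. For $\Lambda\leq\Z^d$, let $\Gamma_\Lambda$ be the stabilizer of $\Lambda$ in $\F_r$. It contains $\pi(H)$ whenever $H\cap\Z^d=\Lambda$. Set
\[\K^*_\Lambda=\{H\in\K(G)\mid H\cap\Z^d=\Lambda\text{ and }\pi(H)\in\K(\Gamma_\Lambda)\}.\]
The pieces are the non-empty sets $\bigcup_{g\in G}g\K^*_\Lambda g^{-1}$, together with the conjugacy classes of the remaining elements of $\K(G)$ \cite[Section 6.2]{Bon}.

\section{Half-trees and a combination lemma}\label{tools}

In this section, $\Gamma$ is any group with a minimal action of general type on a locally finite tree $\T$. The arguments are classical in nature, and we give them in the form we need. Steps similar to Lemma~\ref{escape} appear in \cite{AG,solitar2}. Lemma~\ref{combination} is a version of the Klein-Maskit combination theorem \cite[Chapter VII]{maskit}.

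\begin{lemma}\label{move}
Let $R$ be either $\Gamma$, or a normal subgroup containing an elliptic element which acts non-trivially on $\T$. For all half-trees $U,V$, there is $a\in R$ such that $aU\subseteq V$.
\end{lemma}

\begin{proof}
Every half-tree $\T_e$ contains an axis. Indeed, let $h$ be a hyperbolic element which translates along $e$ in the direction of $e$. Let $k$ be a hyperbolic element whose axis shares no end with that of $h$. The axis of $k$ has a bounded projection to the axis of $h$, so $\T_e$ contains the axis of $h^nkh^{-n}$ for large $n$.

It is enough to find, for each half-tree $V$, an element $a_V\in R$ with $a_V(V^c)\subseteq V$. Indeed, half-trees have at least two ends, so there are disjoint half-trees $V_1\subseteq U^c$ and $V_2\subseteq V$. Then $a=a_{V_2}a_{V_1}$ is suitable.

If $R=\Gamma$, let $a_V$ be a hyperbolic element with axis in $V$. The set $V^c$ projects to a single vertex of this axis, so it is disjoint from its image.

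Otherwise, there are $b\in R$ and an edge $f$ such that $b$ fixes $\src(f)$ and moves $f$. Thus $b\T_f\subseteq\T_{\overline f}$. By the first case, there is $\gamma\in\Gamma$ with $\gamma\T_{\overline f}\subseteq V$. Then $V^c\subseteq\gamma\T_f$, and we take $a_V=\gamma b\gamma^{-1}$.
\end{proof}

\begin{lemma}\label{escape}
Let $H_1,\dots,H_n\leq\Gamma$ be finitely generated subgroups such that each $H_i\backslash\T$ is infinite, and let $F$ be a finite subtree. There are $H_i$-invariant subtrees $S_i\supseteq F$ and a half-tree disjoint from all of them.
\end{lemma}

\begin{proof}
Fix a vertex $w\in F$. Enlarge $F$ so that it contains the images of $w$ under a finite generating set of each $H_i$. Then $S_i=H_iF$ is a subtree.

Suppose that $S_i$ contains a half-tree. As $\T$ has no leaf, $S_i$ contains balls of $\T$ of arbitrarily large radius. We can translate their centers into the finite set $F$. Hence $S_i=\T$, and $H_i\backslash\T$ is finite, a contradiction.

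Now take a half-tree $V$ which does not contain $w$, and a vertex $y\in V\setminus S_1$. The half-tree $\{z\mid y\in[w,z]\}$ lies in $V$ and misses $S_1$. Repeat this with $S_2,\dots,S_n$.
\end{proof}

\begin{lemma}\label{combination}
Let $H,K\leq\Gamma$ preserve subtrees $S,S'$, respectively. Let $x$ be a vertex of valence at least $3$. Assume that $S$ and $S'$ lie in distinct components of $\T\setminus\{x\}$, and that $H\cap\Gamma_x=K\cap\Gamma_x$. Then $J=\langle H,K\rangle$ has the following properties:
\begin{enumerate}
\item every $j\in J$ with $jS\cap S\neq\emptyset$ belongs to $H$, and every $j\in J$ with $jS'\cap S'\neq\emptyset$ belongs to $K$;
\item the graph $J\backslash\T$ is infinite.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U\supseteq S$ and $U'\supseteq S'$ be the two components. The group $C=H\cap\Gamma_x=K\cap\Gamma_x$ preserves both. The set $U^c$ consists of the vertices whose geodesic to $S$ passes through $x$. For $h\in H\setminus C$, the vertices $x$ and $hx$ are distinct and equally far from $S$, so no geodesic to $S$ contains both. By this and the symmetric argument,
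\begin{equation}\label{pingpong}
h(U^c)\subseteq U\quad(h\in H\setminus C),\qquad k(U'^c)\subseteq U'\quad(k\in K\setminus C).
\end{equation}

Let $j\in J\setminus H$. Write $j=h_0k_1h_1\cdots k_nh_n$ with $h_i\in H$, $k_i\in K$ and $n$ minimal. Then $n\geq1$, no $k_i$ lies in $C$, and $h_i\notin C$ for $0<i<n$. Since $h_nS=S\subseteq U$, repeated use of \eqref{pingpong} gives $jS\subseteq h_0U'$. This set is disjoint from $h_0S=S$. The first item follows, by symmetry.

Moreover, $h_0U'$ equals $U'$ if $h_0\in C$, and lies in $U$ otherwise. Thus $JS\subseteq U\cup U'$. A third component of $\T\setminus\{x\}$ contains vertices arbitrarily far from the invariant set $JS$, which proves the second item.
\end{proof}

\section{The phenotype}\label{phenotype}

We return to the GBS group $G$.

\begin{definition}
With $F$ ranging over the finite subtrees of $\T$ and $e$ over its edges, set
\[N=\bigcap_F\widehat{L_F}=\bigcap_e\widehat{L_e}=\prod_pN_p,\qquad\text{where }N_p=\bigcap_e(L_e)_p.\]
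The \textbf{phenotype} of $H\leq G$ is $\Phi(H)=\widehat{H\cap G_v}\cap N$.
\end{definition}

If $v\in F$, then $\widehat{L_F}$ is the pointwise stabilizer of $F$ in $\widehat{\Z}^d$, so this agrees with the definition in the introduction. Let $L_*$ be the intersection of the groups $L_e$ over a finite set of representatives of the $G$-orbits of edges. By Lemma~\ref{lambda},
\begin{equation}\label{Np}
N_p=\bigcap_{g\in G}\Delta(g)(L_*)_p.
\end{equation}
In other words, $N_p$ is the largest $\Delta(G)$-invariant submodule of $(L_*)_p$.

Call a prime \textbf{good} if it divides none of the indices $[G_{\src(e)}:G_e]$. All but finitely many primes are good. For a good prime $p$ one has $(L_e)_p=(L_{\src(e)})_p$ for all $e$, so $N_p=\Z_p^d$ by connectedness of $\T$. The $p$-component of $\Phi(H)$ is then $(H\cap G_v)_p$.

\begin{proposition}\label{germ}
Let $H,H'\leq G$.
\begin{enumerate}
\item For every finite subtree $F$, one has $\Phi(H)=\widehat{\lambda(H\cap G_F)}\cap N$.
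\item For every $g\in G$, one has $\Phi(gHg^{-1})=\Delta(g)\Phi(H)$.
\item $\Phi(H)=\Phi(H')$ if and only if $H\cap G_F=H'\cap G_F$ for some finite subtree $F$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $F\subseteq F'$, then $\lambda(H\cap G_{F'})=\lambda(H\cap G_F)\cap L_{F'}$, because $\lambda$ is injective on $G_F$. Since $N\subseteq\widehat{L_{F'}}$, the formula in the first item gives the same group for $F$ and $F'$, by \eqref{hat}. Any two finite subtrees lie in a third one, so the first item follows. Applying it to $gHg^{-1}$ and $F=\{gv\}$ gives the second item, as $N$ is $\Delta(G)$-invariant. The first item also gives the ``if'' part of the third.

Conversely, assume that $\Phi(H)=\Phi(H')$. Put $\Lambda=H\cap G_v$ and $\Lambda'=H'\cap G_v$. At a good prime we have $\Lambda_p=\Lambda'_p=(\Lambda\cap\Lambda')_p$. Comparing ranks, $\Lambda\cap\Lambda'$ has finite index in $\Lambda$ and in $\Lambda'$. Hence $\widehat\Lambda\cap\widehat{\Lambda'}$ is open in $\widehat\Lambda$ and in $\widehat{\Lambda'}$, so the symmetric difference $Z$ of these two groups is compact.

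By assumption, $Z$ misses $N$, which is the directed intersection of the closed sets $\widehat{L_F}$. So $Z$ misses $\widehat{L_F}$ for some $F$ containing $v$. This means that $\widehat\Lambda\cap\widehat{L_F}=\widehat{\Lambda'}\cap\widehat{L_F}$. Intersecting with $\Q^d$ gives $H\cap G_F=H'\cap G_F$.
\end{proof}

\begin{proposition}\label{values}
The values of $\Phi$ are the open subgroups of the groups $N\cap\widehat{W\cap\Z^d}$, for $W$ a subspace of $\Q^d$. There are countably many of them, and all are attained on $\K(G)$.
\end{proposition}

\begin{proof}
One has $\Phi(H)=\Phi(H\cap G_v)$, and the countably many subgroups of $G_v$ lie in $\K(G)$ by \eqref{kernel}. A subgroup $\Lambda\leq\Z^d$ has finite index in $L=\Q\Lambda\cap\Z^d$, so $\Phi(\Lambda)$ is open in $N\cap\widehat L$.

Conversely, let $L=W\cap\Z^d$ and let $P$ be an open subgroup of $N\cap\widehat L$. Choose $m\geq1$ such that $N\cap m\widehat L\subseteq P$. By \eqref{hat}, there is $\Lambda\leq L$ with $\widehat\Lambda=P+m\widehat L$. Then $\Phi(\Lambda)=P+(N\cap m\widehat L)=P$.
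\end{proof}

\begin{lemma}\label{local}
Let $\mathcal O$ be a $\Delta(G)$-orbit of phenotypes. The maps $H\mapsto H\cap G_v$ and $\Phi$ are locally constant on $\Phi^{-1}(\mathcal O)$.
\end{lemma}

\begin{proof}
The rank of $H\cap G_v$ is that of the component of $\Phi(H)$ at a good prime, so it is constant on $\Phi^{-1}(\mathcal O)$. Take $H$ in this set, and let $\Lambda=H\cap G_v$ and $L=\Q\Lambda\cap\Z^d$. Every $H'$ close to $H$ contains a finite generating set of $\Lambda$, and avoids representatives of the finitely many non-trivial cosets of $\Lambda$ in $L$. Thus $H'\cap L=\Lambda$. If moreover $H'\cap G_v$ has the same rank as $\Lambda$, it lies in $L$, hence equals $\Lambda$.
\end{proof}

\begin{example}\label{hnn}
Suppose that $\HH$ is a single loop, with stable letter $t$. Let $M=\Delta(t)$ and let $e$ be an edge of $\T$. Let $U_p\leq\Q_p^d$ be the largest $M$-invariant subspace on which all eigenvalues of $M$ have $p$-adic absolute value $1$. Then
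\[N_p=U_p\cap\bigcap_{k=0}^{d-1}M^{-k}(L_e)_p.\]
Indeed, a vector with bounded $\langle M\rangle$-orbit lies in $U_p$. On $U_p$, the Cayley-Hamilton theorem expresses every $M^k$, $k\in\Z$, as a $\Z_p$-linear combination of $1,M,\dots,M^{d-1}$.

For $\BS(m,n)$, this gives $N_p=n\Z_p$ if $m$ and $n$ have the same $p$-adic valuation, and $N_p=0$ otherwise. So $\Phi$ carries the same information as the phenotype of \cite{solitar1}.
\end{example}

\begin{proposition}\label{decide}
For a fixed group $G$, there is an algorithm which takes generators of $\Lambda,\Lambda'\leq\Z^d$ and decides whether $\Phi(\Lambda)=\Phi(\Lambda')$. One can also decide whether $\Phi(\Lambda)$ is $\Delta(G)$-invariant.
\end{proposition}

\begin{proof}
The two phenotypes agree at all good primes if and only if $[\Lambda+\Lambda':\Lambda\cap\Lambda']$ is finite and has no good prime factor. This can be checked.

Let $p$ be one of the finitely many other primes. Every submodule of $(L_*)_p$ is generated by $d$ vectors. By \eqref{Np}, a vector $u$ lies in $N_p$ if and only if there are $d$ vectors of $(L_*)_p$ whose $\Z_p$-span contains $u$ and is stable under a fixed finite symmetric generating set of $\Delta(G)$. So the equality $\Lambda_p\cap N_p=\Lambda'_p\cap N_p$ is a first-order sentence about the valued field $\Q_p$, with rational parameters. The theory of this valued field is decidable \cite{AK}.

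For the last assertion, compare $\Phi(\Lambda)$ with $\Delta(g)\Phi(\Lambda)=\Phi(\Delta(g)\Lambda\cap\Z^d)$ for each generator $g$ of $G$.
\end{proof}

\section{Perfect kernel of GBS groups}\label{perfect}

\subsection{The non-amenable case}

For $H\leq G$, let $W(H)\leq\Q^d$ be the span of $\lambda(H\cap G_s)$. By commensurability, it does not depend on the vertex or edge $s$. Hence $W(gHg^{-1})=\Delta(g)W(H)$. The count below extends the one made for $W=0$ in \cite[Section 5]{Bon}, and is analogous to the unimodularity criterion of Bass and Kulkarni \cite{BK}.

\begin{proposition}\label{cocompact}
Let $W$ be a subspace of $\Q^d$ and let $\Gamma=\{g\in G\mid\Delta(g)W=W\}$. The following are equivalent:
\begin{enumerate}
\item there is $H\leq G$ such that $H\backslash\T$ is finite and $W(H)=W$;
\item $\Gamma$ has finite index in $G$ and acts on $\Q^d/W$ with determinant $\pm1$.
\end{enumerate}
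\end{proposition}

\begin{proof}
The group $\Gamma$ contains $E$, hence all vertex stabilizers. For a vertex or an edge $s$, let $c(s)\in\Q_{>0}$ be the covolume of the image of $L_s$ in $\Q^d/W$, normalized by $c(v)=1$. The determinant condition says exactly that $c$ is $\Gamma$-invariant. For an edge $e$ with source $x$,
\begin{equation}\label{ratio}
c(e)/c(x)=[L_x:L_e+(L_x\cap W)],
\end{equation}
and this ratio only depends on the $\Gamma$-orbit of $e$.

Assume the first condition. Then $H\leq\Gamma$. The group $G$ is a finite union of double cosets $HgG_v$, and $HgG_v\subseteq HEg\subseteq\Gamma g$. So $\Gamma$ has finite index.

Put $\Lambda_s=\lambda(H\cap G_s)$ and $m(s)=[L_s\cap W:\Lambda_s]$. The function $m$ is finite and $H$-invariant. Let $n(s)>0$ be the sum of $m$ over the finite set $H\backslash\Gamma s$. Let $e$ be an edge with source $x$. The edges of $\Gamma e$ with source $x$ form the orbit $G_xe$. They all have stabilizer $G_e$, and they fall into $[L_x:L_e+\Lambda_x]$ orbits under $H\cap G_x$. Since $\Lambda_e=\Lambda_x\cap L_e$, their contribution to $n(e)$ is
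\[[L_x:L_e+\Lambda_x]\,m(e)=\frac{c(e)}{c(x)}\,[L_x\cap W:(L_e\cap W)+\Lambda_x]\,m(e)=\frac{c(e)}{c(x)}\,m(x).\]
Summing over $H\backslash\Gamma x$ gives $n(e)/c(e)=n(x)/c(x)$. Both $n$ and $c$ take the same value at $e$ and $\overline e$, so $n/c$ is constant on $\T$. As $n$ is $\Gamma$-invariant, so is $c$.

Assume the second condition. Then $\Gamma$ is the fundamental group of a finite graph of groups over $\Gamma\backslash\T$, and $c$ takes finitely many values. Choose an integer $\kappa\geq1$ such that $\kappa c$ is integer valued. The groups $G_s^W=\{h\in G_s\mid\lambda(h)\in W\}$ are compatible with conjugation by $\Gamma$, and $G_e^W=G_{\src(e)}^W\cap G_e$.

Let each vertex group $G_x$ act on the disjoint union of $\kappa c(x)$ copies of $G_x/G_x^W$. By \eqref{ratio}, the restriction of this action to an adjacent edge group $G_e$ consists of $\kappa c(e)$ copies of $G_e/G_e^W$. So for each edge of $\Gamma\backslash\T$, the two actions of the edge group are isomorphic. Use such isomorphisms to identify the sets along a spanning tree, and to define the stable letters of the other edges. This yields an action of $\Gamma$ whose restriction to $G_v$ consists of finitely many copies of $G_v/G_v^W$.

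Let $H$ be the stabilizer of a point. Then $H\cap G_v=G_v^W$, so $W(H)=W$. Moreover $H\backslash\Gamma v$ is finite. Every vertex of the locally finite tree $\T$ is at bounded distance from $\Gamma v$, so $H\backslash\T$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
If $H\backslash\T$ is finite, then $H\backslash G$ is a finite union of $G_v$-orbits, of cardinalities $[G_v:G_v\cap g^{-1}Hg]$. So $H$ has finite index if and only if $W(H)=\Q^d$. We conclude by \eqref{kernel} and Proposition~\ref{cocompact}.
\end{proof}

For instance, let $G=\langle\Z^d,t\mid tu^2t^{-1}=u^3\text{ for }u\in\Z^d\rangle$. Then $\K(G)=\Sub_{[\infty]}(G)$, although $\Delta(G)$ preserves every subspace.

\subsection{The amenable case}\label{amen}

An amenable GBS group defined by a vertex or a segment is polycyclic. It has countably many subgroups, so its perfect kernel is empty. The other amenable GBS groups have the form $G=A\rtimes\langle t\rangle$. Here $t$ acts by an integer matrix $M$ with $\det M\neq0$, and $A=\bigcup_{k\geq0}M^{-k}\Z^d$. Call a prime $p$ \textbf{critical} if $X^2$ divides the characteristic polynomial of $M$ modulo $p$.

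\begin{proposition}\label{amenable}
The perfect kernel of $G=A\rtimes\langle t\rangle$ consists of the subgroups $B\leq A$ such that $B$ or $A/(A\cap\Q B)$ maps onto $\Z[1/p]/\Z$ for some critical prime $p$. It is non-empty if and only if there is a critical prime.
\end{proposition}

\begin{proof}
Let $H\leq G$ have image $\langle t^n\rangle$ in $\langle t\rangle$, with $n\geq1$. Then $H\cap A$ is a submodule of $A$ over the Noetherian ring $\Z[M^{\pm n}]$, and the module $A$ is generated by $\Z^d$. So $H$ is finitely generated. The open set $\Sub(G)\setminus\Sub(A)$ is therefore countable, and $\K(G)=\K(A)$.

The group $A/\Z^d$ embeds in $(\Z[1/\det M]/\Z)^d$. So $A$ is minimax, that is, it has a finitely generated subgroup with Artinian quotient. Let $\ell_p$ be the largest $\ell$ such that $(\Z[1/p]/\Z)^\ell$ embeds in $A/\Z^d$. By \cite[Theorem G]{CGP}, a subgroup $B$ lies in $\K(A)$ if and only if, for some $p$ with $\ell_p\geq2$, either $B$ or the largest torsion-free quotient of $A/B$ maps onto $\Z[1/p]/\Z$.

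It remains to compute $\ell_p$. By Hensel's lemma, there is an $M$-invariant splitting $\Z_p^d=P_0\oplus P_1$ such that $M$ is nilpotent modulo $p$ on $P_0$ and invertible on $P_1$. The $p$-primary part of $A/\Z^d$ is $\bigcup_kM^{-k}\Z_p^d/\Z_p^d=\Q_pP_0/P_0$. So $\ell_p$ is the rank of $P_0$, which is at least $2$ exactly when $p$ is critical. If such a prime exists, then $A\in\K(G)$.
\end{proof}

\section{Dynamics on the pieces}\label{dynamics}

\subsection{Case where $\HH$ is not of semidirect type}

The following lemma provides the distant vertex mentioned in the introduction.

\begin{lemma}\label{deep}
Let $F$ be a finite subtree and $f_0$ an edge of $\T$. There is an edge $f$ with $\T_f\subseteq\T_{f_0}$ whose target $x$ satisfies the following:
\begin{enumerate}
\item $x$ has valence at least $3$, and $G_f\neq G_x$;
\item every element of $G$ which fixes $f_0$ and $x$ belongs to $G_F$.
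\end{enumerate}
\end{lemma}

\begin{proof}
We first find an edge $e_*$ of $\T$ with the first property. For an edge $e$ of $\HH$, let $i(e)$ be the index of its group in the group of $\trg(e)$. Since $\HH$ is not of semidirect type, there is an edge $e$ with $i(e)\geq2$. Suppose that $e_*$ does not exist. Then $i(e)=2$ and no other edge has target $\trg(e)$. So $e$ is not a loop, and $i(\overline e)\geq2$ because $\HH$ is reduced. The same argument applies to $\overline e$. Hence $\HH$ is a segment with both indices equal to $2$, which contradicts non-amenability.

In particular, some elliptic element acts non-trivially on $\T$, so Lemma~\ref{move} applies to $R=E$. Enlarge $F$ so that it contains $f_0$. List its edges as $e_1,\dots,e_n$, and put $e_{n+1}=e_*$. Choose successively $a_1,\dots,a_{n+1}\in E$ such that the edges $f_j=a_je_j$ satisfy
\[\T_{f_0}\supseteq\T_{f_1}\supseteq\dots\supseteq\T_{f_{n+1}}.\]
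The edge $f=f_{n+1}$ and its target $x$ have the first property.

Let $h$ fix $f_0$ and $x$. Each $f_j$ separates $\src(f_0)$ from $x$, so $h$ fixes $f_j$. As $a_j\in E$, we get $\lambda(h)\in L_{f_j}=L_{e_j}$ for all $j$. Since $h$ fixes a vertex of $F$, the third item of Lemma~\ref{lambda} gives $h\in G_F$.
\end{proof}

\begin{theorem}\label{main}
Let $\phi_1,\dots,\phi_k$ be phenotypes, and let $\U_i,\U'_i$ be non-empty open subsets of $\K_{\phi_i}$. There is an elliptic element $g\in G$ such that $\U_i\cap g\U'_ig^{-1}\neq\emptyset$ for all $i$.
\end{theorem}

\begin{proof}
\textbf{Step 1: reduction to finitely generated subgroups.} Let $H\in\U_i$. The subgroup generated by $H\cap G_v$ and a finite subset of $H$ is finitely generated. It has phenotype $\phi_i$, and it lies in $\K(G)$ by \eqref{kernel}. If the finite subset is large enough, it lies in $\U_i$. We may thus choose finitely generated subgroups $H_i\in\U_i$ and $H'_i\in\U'_i$.

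Fix a finite set $Q\subseteq G$ such that, for all $i$, every element of $\K_{\phi_i}$ which agrees on $Q$ with $H_i$ (\textit{resp.} $H'_i$) lies in $\U_i$ (\textit{resp.} $\U'_i$). By Proposition~\ref{germ}, there is a finite subtree $F$ containing $v$ and $Qv$ such that
\[H_i\cap G_F=H'_i\cap G_F\qquad\text{for all }i.\]

\textbf{Step 2: choice of $g$.} Lemma~\ref{escape} gives subtrees $S_i,S'_i\supseteq F$, invariant under $H_i,H'_i$ respectively, and a half-tree $\T_{f_0}$ disjoint from all of them. Let $f$ and $x$ be given by Lemma~\ref{deep}.

An element of $H_i\cap G_x$ fixes the geodesic from $x$ to $S_i$. This geodesic crosses $f_0$, so the element lies in $G_F$. The same holds for $H'_i$. Therefore
\begin{equation}\label{agree}
H_i\cap G_x=H_i\cap G_F\cap G_x=H'_i\cap G_F\cap G_x=H'_i\cap G_x.
\end{equation}
Choose $g\in G_x\setminus G_f$. This element does not depend on $i$.

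\textbf{Step 3: combination.} The group $K_i=gH'_ig^{-1}$ preserves $gS'_i$. The subtrees $S_i$ and $gS'_i$ lie in $\T_{\overline f}$ and $g\T_{\overline f}$ respectively, which are distinct components of $\T\setminus\{x\}$. Since $g$ belongs to the abelian group $G_x$, Equation~\eqref{agree} gives
\[K_i\cap G_x=g(H'_i\cap G_x)g^{-1}=H_i\cap G_x.\]
So Lemma~\ref{combination} applies to $J_i=\langle H_i,K_i\rangle$. By its second item and \eqref{kernel}, we have $J_i\in\K(G)$.

If $j\in J_i$ lies in $Q\cup G_v$, then $jv\in jS_i\cap S_i$, so $j\in H_i$. Thus $J_i$ agrees with $H_i$ on $Q\cup G_v$. It follows that $\Phi(J_i)=\phi_i$, and then that $J_i\in\U_i$. Likewise, if $j\in g^{-1}J_ig$ lies in $Q\cup G_v$, then $gjg^{-1}$ sends the vertex $gv$ of $gS'_i$ into $gS'_i$, so $j\in H'_i$. Hence $g^{-1}J_ig\in\U'_i$.
\end{proof}

\begin{corollary}\label{products}
Let $\mathcal O$ be an orbit of $G$ on $k$-tuples of phenotypes. The diagonal action of $G$ on
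\[\{(H_1,\dots,H_k)\in\K(G)^k\mid(\Phi(H_1),\dots,\Phi(H_k))\in\mathcal O\}\]
is topologically transitive.
\end{corollary}

\begin{proof}
Given two non-empty open subsets, translate one of them so that both meet the same product $\K_{\phi_1}\times\dots\times\K_{\phi_k}$. Then apply Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
The first two items follow from Propositions~\ref{germ} and~\ref{values}. For the third, let $\Lambda=H\cap G_v$ and $\Lambda'=H'\cap G_v$.

Suppose that $\Lambda$ and $\Lambda'$ label two vertices of type $v$ of a connected $\HH$-graph. Project a path between these vertices to $\HH$, and lift it to an edge path $f_1,\dots,f_n$ of $\T$ with vertices $v=x_0,\dots,x_n=gv$. Stabilizers in $\T$ are identified by conjugation with the groups of $\HH$. As they are abelian, these identifications do not depend on the conjugating elements, and they respect the edge inclusions. The labels thus become subgroups $C_j\leq G_{x_j}$, with $C_0=\Lambda$ and $C_n=g\Lambda'g^{-1}$. The Transfer Equation reads $C_{j-1}\cap G_{f_j}=C_j\cap G_{f_j}$. By Proposition~\ref{germ}, all the $C_j$ have the same phenotype, so $\Phi(\Lambda)=\Delta(g)\Phi(\Lambda')$.

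Conversely, suppose that $\Phi(\Lambda)$ and $\Phi(\Lambda')$ lie in one orbit $\mathcal O$. By Lemma~\ref{local}, the conditions $J\cap G_v=\Lambda$ and $J\cap G_v=\Lambda'$ define two open subsets of $\K(G)\cap\Phi^{-1}(\mathcal O)$. They contain $H$ and $H'$, respectively. By Corollary~\ref{products} with $k=1$, the conjugacy class of some subgroup $J$ meets both. The connected $\HH$-graph $J\backslash\T$ then carries both labels.
\end{proof}

\subsection{Case where $\HH$ is of semidirect type}

Here $E=\Z^d$ acts trivially on $\T$. Hence $N=\widehat{\Z}^d$, and $\Phi(H)$ carries the same information as $H\cap\Z^d$.

\begin{proposition}\label{semidirect}
If $\K^*_\Lambda$ is non-empty, the action of $\pi^{-1}(\Gamma_\Lambda)$ on it is highly topologically transitive.
\end{proposition}

\begin{proof}
The free group $\Gamma_\Lambda$ is non-abelian, since $\K(\Gamma_\Lambda)\neq\emptyset$. Let $\U_i,\U'_i$, for $1\leq i\leq k$, be non-empty open subsets of $\K^*_\Lambda$. Both $\K(G)$ and $\K(\Gamma_\Lambda)$ are stable under taking subgroups. As in the proof of Theorem~\ref{main}, we can therefore choose finitely generated $H_i\in\U_i$ and $H'_i\in\U'_i$, and a finite set $Q$ which determines neighborhoods of them inside $\U_i$ and $\U'_i$. We may assume that $\pi(Q)\subseteq\Gamma_\Lambda$.

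There is a finitely generated non-abelian subgroup $\Gamma\leq\Gamma_\Lambda$ which contains $\pi(Q)$, and contains each $\pi(H_i)$ and $\pi(H'_i)$ with infinite index. Indeed, take $\Gamma_\Lambda$ itself if it has finite rank, and a large enough free factor otherwise. Let $\pi^{-1}(\Gamma)$ act on a Cayley tree $\T'$ of $\Gamma$. This action is minimal and of general type, and all vertex stabilizers equal $\Z^d$.

Fix a vertex $w$ of $\T'$. Lemma~\ref{escape} gives subtrees $S_i,S'_i$ containing $w$ and $Qw$, invariant under $H_i,H'_i$ respectively, and a half-tree $\T'_{f_0}$ disjoint from all of them. Let $x=\trg(f_0)$, and let $f_1\neq\overline{f_0}$ be an edge with source $x$. By Lemma~\ref{move}, there is $g\in\pi^{-1}(\Gamma)$ with $g\T'_{\overline{f_0}}\subseteq\T'_{f_1}$. Then $x$ separates $S_i$ from $gS'_i$. As $g$ normalizes $\Lambda$, both $H_i$ and $gH'_ig^{-1}$ meet the stabilizer of $x$ in $\Lambda$.

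Apply Lemma~\ref{combination} to $J_i=\langle H_i,gH'_ig^{-1}\rangle$. It shows that $\pi(J_i)$ has infinite index in $\Gamma$, hence in $\Gamma_\Lambda$ and in $\F_r$. It also shows that $J_i$ agrees with $H_i$, and $g^{-1}J_ig$ with $H'_i$, on $Q\cup\Z^d$. Thus $J_i\in\U_i\cap g\U'_ig^{-1}$.
\end{proof}

\subsection{Highly topologically transitive pieces}

\begin{proof}[Proof of Theorem~\ref{thmC}]
The set $\Phi(\mathcal P)$ is a single $\Delta(G)$-orbit, by Theorem~\ref{thmB} or by the description of the pieces in the semidirect type. Condition (iii) says that this orbit is a point.

Clearly (i) implies (ii). By Lemma~\ref{local}, the non-empty invariant set
\[\{(H,H')\in\mathcal P\times\mathcal P\mid\Phi(H)=\Phi(H')\}\]
is open and closed in $\mathcal P\times\mathcal P$. Under (ii) it is the whole space, which gives (iii).

Assume (iii), and let $\Phi(\mathcal P)=\{\phi\}$. If $\HH$ is not of semidirect type, then $\mathcal P=\K_\phi$ by Theorem~\ref{thmB}, and Theorem~\ref{main} gives (i). Otherwise $\phi=\widehat\Lambda$ with $\Gamma_\Lambda=\F_r$. By \eqref{kernel}, we then have $\K_\phi=\K^*_\Lambda=\mathcal P$, and Proposition~\ref{semidirect} gives (i).

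For the last assertion, choose a countable basis of non-empty open sets in each of the countably many spaces $\K_\phi$. Enumerate all pairs of basic sets which lie in a common $\K_\phi$. Let $g_n$ be given by Theorem~\ref{main} for the first $n$ pairs.
\end{proof}

\begin{corollary}\label{scalar}
Infinitely many pieces are highly topologically transitive. If $\Delta(G)$ consists of scalar matrices, then all pieces are. Otherwise, infinitely many pieces are not.
\end{corollary}

\begin{proof}
The index $[N:\Phi(H)]$ is constant on each piece. For a good prime $p$, the phenotype $\Phi(p\Z^d)=pN$ is invariant and has index $p^d$. This proves the first assertion.

Suppose that $\Delta(g)$ is a scalar $\delta$. Since $\delta N_p=N_p$, either $N_p=0$ or $\delta\in\Z_p^\times$. In both cases $\delta$ preserves every submodule of $N_p$. Hence it preserves every phenotype.

Suppose that some $\Delta(g)$ is not scalar, so that $d\geq2$. For all but finitely many good primes $p$, its reduction modulo $p$ is not scalar, and so moves a line of $(\Z/p\Z)^d$. Let $\Lambda\leq\Z^d$ be the preimage of this line. Then $\Phi(\Lambda)$ is not invariant, and it has index $p^{d-1}$ in $N$.
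\end{proof}

We end with an example in which both behaviors can be seen.

\begin{example}
Consider the group of Leary and Minasyan \cite{LM},
\[G=\langle a,b,t\mid[a,b]=1,\ ta^2b^{-1}t^{-1}=a^2b,\ tab^2t^{-1}=a^{-1}b^2\rangle.\]
Identify $\langle a,b\rangle$ with $\Z[i]$ by $a\mapsto1$ and $b\mapsto i$. Then $\Delta(t)$ is multiplication by $\zeta=(3+4i)/5$, and every prime other than $5$ is good. The roots of the characteristic polynomial $X^2-\frac65X+1$ have $5$-adic valuations $1$ and $-1$, so $N_5=0$ by Example~\ref{hnn}.

The phenotype of $H$ therefore amounts to the $\Z[1/5]$-module spanned by $H\cap\Z[i]$. The pieces are in bijection with the $\langle\zeta\rangle$-orbits of $\Z[1/5]$-submodules of $\Z[1/5,i]$. As $\zeta^{\pm1}=(3\pm4i)/5$, a piece is highly topologically transitive if and only if its modules are stable under multiplication by $4i$. For the piece containing $\langle a,b^n\rangle$, with $n\geq1$, this happens exactly when $n$ divides $4\cdot5^k$ for some $k\geq0$.
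\end{example}

\end{document}
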